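\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lcs}{{\rm lcs}}
\newcommand{\step}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Approximating the largest common subgraph:\\ a dichotomy for minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{flushright}
``{\it Two stars keep not their motion in one sphere}''\\
{\it Prince Hal, Henry IV, Part 1}
\end{flushright}

\begin{abstract}
The largest common subgraph problem asks for a graph with as many edges as possible that is isomorphic to a subgraph of each of two given graphs. Rautenbach and Werner approximated it within an additive error of $\epsilon n$ for forests of order $n$, and proposed a polynomial time approximation scheme as the next goal. Assuming ${\rm P}\neq{\rm NP}$, we determine all pairs of proper minor-closed classes for which such a scheme exists. Two explicit families of series-parallel graphs assign a rank $0$, $1$, or $2$ to every class, and a scheme exists exactly if the two ranks add up to at most $2$. In particular, there is a scheme if one graph is outerplanar and the other excludes any fixed minor. For two planar graphs, even of pathwidth $2$, already an additive error of $\gamma n$ is NP-hard to achieve for some constant $\gamma>0$. The hardness proof stores error-correcting codes in unlabeled graphs. The algorithm reduces the problem to a matching problem with $O(\log n)$ objectives.
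\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. The number of edges of $G$ is $m(G)$, and $kG$ is the disjoint union of $k$ copies of $G$. We write $[k]=\{1,\ldots,k\}$ and $[k]_0=\{0,\ldots,k\}$. The $\ell_1$-norm is $\|\cdot\|$ and the Euclidean norm is $\|\cdot\|_2$. A minor-closed class is {\it proper} if it omits some graph. In a rooted forest, every vertex counts as its own ancestor, and the {\it depth} is the largest number of ancestors of a vertex. A graph has {\it treedepth} at most $d$ if there is a rooted forest of depth at most $d$ on its vertices such that every edge joins a vertex to an ancestor. Such a graph has no path of order $2^d$.

Our subject is the optimization version of problem [GT49] of Garey and Johnson \cite{gajo}.

\medskip

\noindent {\sc Largest Common Subgraph}\\
\begin{tabular}{lp{12cm}}
Instance: & Two graphs $G_1$ and $G_2$.\\
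Task: & Find a graph $H$ that is isomorphic to a subgraph of $G_1$ and to a subgraph of $G_2$ and that maximizes $m(H)$.
\end{tabular}

\medskip

The optimum is denoted by $\lcs(G_1,G_2)$. For graphs of equal order, it is the largest number of edges that a bijection $V(G_1)\to V(G_2)$ maps to edges.

Grohe, Rattan, and Woeginger \cite{grrawo} proved that the problem is NP-hard for two trees, while Gima et al.~\cite{gima} solved it efficiently for bounded vertex integrity. Its approximability in general graphs was studied by Kann \cite{ka}, and Dey et al.~\cite{dey} gave an approximation scheme for a vertex-counting variant on planar graphs of bounded degree. See Limmer and Kriege \cite{likr} for a recent account of restricted classes. The result closest to ours is the following.

\medskip

\noindent {\bf Theorem} (Rautenbach and Werner, Theorem 2 in \cite{rawe})
{\it For fixed $\epsilon>0$, {\sc Largest Common Subgraph} on forests of order $n$ can be solved in polynomial time up to an additive error of $\epsilon n$.}

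\medskip

This gives no guarantee if the optimum is $o(n)$, and Rautenbach and Werner propose to look for a polynomial time approximation scheme (PTAS) for forests. We settle the more general question of which minor-closed classes admit a PTAS. Experience with Baker's technique \cite{ba} suggests that all proper ones should. In fact, the boundary runs through the series-parallel graphs.

A {\it bundle of width $w$} between two vertices consists of $w$ paths of length $2$ between them with new middle vertices. Let $S_k$ arise from the star $K_{1,k}$ by replacing every edge with a bundle of width $k$. Let $D_k$ arise from $2S_k$ by joining the centers of the two stars by a further bundle of width $k$. The {\it rank} of a minor-closed class ${\cal C}$ is
$$\rho({\cal C})=\begin{cases}
0 & \mbox{if $kS_k\notin{\cal C}$ for some $k$,}\\
2 & \mbox{if $kD_k\in{\cal C}$ for every $k$,}\\
1 & \mbox{otherwise.}
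\end{cases}$$
Here are some examples.

\begin{center}
\begin{tabular}{c|p{12cm}}
Rank & Classes\\ \hline
$0$ & forests, outerplanar graphs, $K_{2,t}$-minor-free graphs, graphs of bounded feedback vertex number\\
$1$ & graphs of treedepth at most $3$\\
$2$ & planar graphs, series-parallel graphs, graphs of pathwidth at most $2$, graphs of treedepth at most $4$
\end{tabular}
\end{center}

Our first result shows that the additive guarantee of \cite{rawe} cannot be extended to planar graphs.

\begin{theorem}\label{thm1}
There is a constant $\gamma>0$ such that the following holds for all minor-closed classes ${\cal C}_1$ and ${\cal C}_2$ with $\rho({\cal C}_1)\geq 1$ and $\rho({\cal C}_2)=2$. For graphs $G_1\in{\cal C}_1$ and $G_2\in{\cal C}_2$ with $n$ vertices and at most $n$ edges each, it is NP-hard to distinguish between
$$\lcs(G_1,G_2)=m(G_1)\qquad\mbox{and}\qquad \lcs(G_1,G_2)\leq m(G_1)-\gamma n.$$
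\end{theorem}

Our second result shows that this is the only obstruction.

\begin{theorem}\label{thm2}
Let ${\cal C}_1$ and ${\cal C}_2$ be proper minor-closed classes with $\rho({\cal C}_1)+\rho({\cal C}_2)\leq 2$, and let $\epsilon\in(0,1)$. There is a deterministic polynomial time algorithm that, given $G_1\in{\cal C}_1$ and $G_2\in{\cal C}_2$, finds a common subgraph $H$ with
$$m(H)\geq(1-\epsilon)\,\lcs(G_1,G_2).$$
\end{theorem}

\begin{corollary}\label{cor}
Suppose that ${\rm P}\neq{\rm NP}$. For proper minor-closed classes ${\cal C}_1$ and ${\cal C}_2$, {\sc Largest Common Subgraph} has a PTAS on ${\cal C}_1\times{\cal C}_2$ if and only if $\rho({\cal C}_1)+\rho({\cal C}_2)\leq 2$. For two graphs from one minor-closed class, it has a PTAS if and only if the class omits some $kD_k$.
\end{corollary}

Graphs in a proper minor-closed class have $O(n)$ edges, so the same condition characterizes when every additive error $\epsilon n$ is achievable. Theorem \ref{thm2} needs properness, since comparing a path with an arbitrary graph captures the traveling salesman problem with distances $1$ and $2$, which is MAX SNP-hard \cite{paya1}.

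From \cite{rawe} we take the idea of rounding the pieces of a graph to $O(\log n)$ types; a related decomposition of forests appears in \cite{kuyo}. Two new difficulties arise. First, the optimum may be far smaller than the input, so the input cannot be rounded. We round only an unknown optimal solution, and compute approximately which combinations of types each input graph can accommodate. Second, one vertex may carry pieces of all types at once. This yields $n^{\Omega(1)}$ essentially different vertices, which behave like labels. If two such vertices can be joined by a bundle, then the labels encode satisfiability. Otherwise, pairing these vertices is a matching problem with one objective per type, which we solve approximately in time single-exponential in the number of objectives.

Section 2 contains the reduction and Section 3 the algorithm.

\section{Proof of Theorem \ref{thm1}}

We reduce from a gap version of satisfiability. By Feige \cite{fe}, for $3$-CNF formulas in which every variable occurs five times, it is NP-hard to distinguish satisfiable formulas from those for which every assignment falsifies some fixed positive fraction of the clauses. Replace the five occurrences of each variable by five new variables, linked by a cycle of five implications. An assignment falsifying $u$ clauses of the new formula yields one falsifying at most $5u$ clauses of the old one. Hence, for some $\beta>0$, the following problem is NP-hard: Given a formula with $N$ variables and clauses in total, in which every literal lies in at most two clauses, decide whether it is satisfiable or every assignment falsifies at least $\beta N$ clauses.

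\begin{proof}[Proof of Theorem \ref{thm1}]
Consider such a formula, and call its variables and clauses {\it objects}.

\step{Labels in unlabeled graphs}

Let $\ell=\lceil\log_2N\rceil$ and $L=256\ell$. Each of the $2^{8\ell}$ words in $[256]^\ell$ agrees in more than $\ell/4$ positions with at most $2^\ell256^{3\ell/4}=2^{7\ell}$ words. Thus, a greedy choice yields $N$ words that pairwise agree in at most $\ell/4$ positions. Regarding a word as a set of pairs (position, letter), we obtain for every object $a$ a set $I_a\subseteq[L]$ such that $|I_a|=\ell$ and $|I_a\cap I_{a'}|\leq\ell/4$ for $a\neq a'$.

For $j\in[L]$, let
$$w_j=8^{j+1},\qquad n_j=8^{L+1-j},\qquad P=w_jn_j=8^{L+2},\qquad B=\ell P.$$
These numbers are polynomial in $N$. To {\it label} a vertex $u$ with some objects means the following: For every $j$ in the union of their sets $I_a$, add $n_j$ new vertices, and join each of them to $u$ by a bundle of width $w_j$.

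\step{The two graphs}

For every object $a$, the graph $G_1$ has a vertex $u_a$ labeled with $a$. For every variable $x$, it has a further vertex $u_x'$, joined to $u_x$ by a bundle of width $B$.

For every variable $x$ and each literal $y\in\{x,\bar x\}$, the graph $G_2$ has two vertices $v_y^1$ and $v_y^2$, joined by a bundle of width $B$. The vertex $v_y^i$ is labeled with $x$ and, if it exists, with the $i$-th clause containing $y$.

Each graph has at most $20NB$ vertices and at most $20NB$ edges. Add isolated vertices until both have order $n=20NB$. For large $k$, we have $G_1\subseteq kS_k$ and $G_2\subseteq kD_k$, so $G_1\in{\cal C}_1$ and $G_2\in{\cal C}_2$.

Suppose that there is a satisfying assignment. Map $u_x$ and $u_x'$ to $v_y^1$ and $v_y^2$, where $y$ is the false literal of $x$. For every clause $c$, map $u_c$ to a vertex $v_y^i$ labeled with $c$ for which $y$ is true. This map is injective and extends to an embedding of $G_1$ into $G_2$.

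\step{Decoding a bijection}

Let $f:V(G_1)\to V(G_2)$ be a bijection. An edge is {\it lost} if its image is not an edge, and a path of a bundle is {\it kept} if neither of its edges is lost. In $G_2$, the ends of a bundle of width $w$ have $w$ common neighbors, and any other two vertices have at most two. An object $a$ is {\it good} if fewer than $B/4$ edges are lost in the component of $u_a$.

We claim that $f(u_a)$ is labeled with $a$ if $a$ is good. Suppose not. Since $f(u_a)$ has at most two labels, there are at least $\ell/2$ indices $j\in I_a$ for which $f(u_a)$ is not an end of a bundle of width $w_j$. Fix such a $j$. The number of wider bundles ending in $f(u_a)$ is at most
$$1+\sum_{i>j}n_i\leq\left(\frac18+\frac17\right)n_j,$$
and all narrower bundles have width at most $w_j/8$. As $f$ is injective and $w_j/8\geq2$, all but at most $(1/8+1/7)n_j$ of the bundles of width $w_j$ at $u_a$ keep at most $w_j/8$ paths each. So at most $(1/8+1/7+1/8)P<P/2$ of their $P$ paths are kept. Summing over $j$, at least $\ell P/4=B/4$ edges are lost, a contradiction.

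If $x$ is a good variable, then it follows that $f(\{u_x,u_x'\})=\{v_y^1,v_y^2\}$ for a literal $y$ of $x$. Indeed, otherwise at most $w_L\leq B/8$ of the $B$ paths between $u_x$ and $u'_x$ are kept. Set this literal $y$ to false, and set the remaining variables arbitrarily.

Let $c$ be a good clause all of whose variables are good. Then $f(u_c)=v_y^i$ for a literal $y$ in $c$, and $y$ is true because $f$ is injective. Since every variable lies in at most four clauses, the number of falsified clauses is at most four times the number of objects that are not good. If every assignment falsifies at least $\beta N$ clauses, then at least $(\beta N/4)(B/4)=\beta n/320$ edges are lost. The theorem follows with $\gamma=\beta/320$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Throughout this section, {\it bounded} means bounded in terms of $\epsilon$ and the other fixed parameters. The exponents of the running times may depend on these.

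The first lemma is an algorithmic form of the fractional treedepth-fragility studied by Dvo\v r\'ak and Sereni \cite{dvse}. We include the layering argument in order to obtain an explicit list.

\begin{lemma}\label{lemshift}
Fix $h\in\mathbb{N}$ and $\epsilon>0$. Given a $K_h$-minor-free graph $G$, one can compute in polynomial time a list of boundedly many spanning subgraphs of bounded treedepth such that every edge of $G$ is missing from at most an $\epsilon$-fraction of them.
\end{lemma}
\begin{proof}
By Demaine, Hajiaghayi, and Kawarabayashi \cite{dehaka}, one can partition $V(G)$ in polynomial time into any fixed number, at least two, of sets such that deleting any one of them leaves a graph of bounded treewidth. Take at least $4/\epsilon$ sets and delete a random one. Using \cite{bo}, extend the remaining graph to a chordal graph of bounded clique number.

We show by induction on $\omega$ that, in a chordal graph of clique number at most $\omega$, one can use $\omega-1$ random residues modulo $a$ to delete every vertex with probability at most $(\omega-1)/a$ and leave treedepth at most $a^{\omega-1}$. This is trivial for $\omega=1$. For $\omega\geq 2$, let $L_0,L_1,\ldots$ be the distance layers from one root per component. For every connected subgraph of the layers after $L_j$, its neighbors in $L_j$ form a clique, since two non-adjacent ones would lie on an induced cycle through this subgraph and the earlier layers. As there is no induced $4$-cycle, adjacent vertices of $L_{j+1}$ therefore have nested neighborhoods in $L_j$. So every clique in $L_{j+1}$ has a common neighbor in $L_j$, and all layers have clique number at most $\omega-1$.

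Apply induction to the disjoint union of the layers. In addition, delete the layers whose index has a random residue modulo $a$. Every remaining component meets fewer than $a$ layers. A clique is a chain of ancestors in every forest that certifies treedepth, so the forests of consecutive layers can be stacked: each component of the later layers is hung below its neighborhood in the preceding layer. This gives treedepth at most $a\cdot a^{\omega-2}$.

For $a\geq4\omega/\epsilon$, every vertex of $G$ is deleted with probability at most $\epsilon/2$. List all outcomes, retaining the deleted vertices as isolated vertices.
\end{proof}

The next lemma is our main algorithmic tool. Approximate Pareto sets \cite{paya2} and multi-budgeted matchings \cite{chvoze} are well studied for a fixed number of objectives. We need logarithmically many objectives, but may measure the error in the $\ell_1$-norm. The proof uses color coding \cite{alyuzw}, a random-order analysis in the spirit of online convex programming \cite{agde}, and the familiar cutting of alternating paths into short segments. For a set $M$ of edges, let $a(M)=\sum_{e\in M}a(e)$.

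\begin{lemma}\label{lemmatch}
Fix $\epsilon\in(0,1)$. Given a multigraph with at most $N$ vertices and edges, and a vector $a(e)\in[N]_0^q$ for every edge $e$, one can compute in time $(2^qN)^{O(1)}$ a list of matchings such that, for every matching $M^*$, some listed matching $M$ satisfies
$$\|a(M)-a(M^*)\|\leq\epsilon\|a(M^*)\|.$$
\end{lemma}
\begin{proof}
The algorithm makes $(2^qN)^{O(1)}$ guesses and lists all resulting matchings. We describe the guesses that succeed for $M^*$. Guess $\sigma=\|a(M^*)\|$, which we may assume to be positive. Let $r=\lceil12/\epsilon\rceil$ and $\delta=\sigma/(r\sqrt q)$. Note that $\|x\|_2\leq\delta$ implies $\|x\|\leq\sigma/r$.

Let $\Lambda$ be the set of non-negative vectors $x$ with $\|x\|\leq\sigma$ whose entries are multiples of $\sigma/(rq)$. Then $|\Lambda|=\binom{rq+q}{q}=2^{O(q)}$, and every non-negative $x$ with $\|x\|\leq\sigma$ is within Euclidean distance $\delta$ of $\Lambda$.

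Sort the edges of $M^*$ by non-increasing $\|a(e)\|$. For one of the $r$ values $\mu=3^j\cdot4r^3q$ with $0\leq j<r$, the edges in positions $\mu+1,\ldots,3\mu$ have total norm at most $\sigma/r$. Let $M_1$ consist of the edges in positions at most $\mu$. Guess $h=|M_1|=O(q)$.

\step{The heavy edges}

Let $\theta=\sigma/(r^2q)=\delta^2/\sigma$. Let $a'(e)$ retain the entries of $a(e)$ that are at least $\theta$, rounded down to multiples of $\theta/r$. Let $a''(e)$ retain the entries less than $\theta$. All other entries of $a'(e)$ and $a''(e)$ are zero. Then
\begin{equation}\label{e1}
\|a(e)-a'(e)-a''(e)\|\leq\frac{\|a'(e)\|}{r}
\qquad\mbox{and}\qquad
\sum_{e\in M_1}\|a''(e)\|_2^2\leq\theta\sigma=\delta^2.
\end{equation}
Guess $g\in\Lambda$ with $\|g-a''(M_1)\|_2\leq\delta$. Guess also a coloring of the vertices with $2h$ colors that is injective on the ends of $M_1$. A family of $2^{O(h)}\log N$ colorings containing one can be constructed in time $2^{O(h)}N^{O(1)}$ \cite{nascsr}.

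The {\it state} of a matching $M$ whose ends have distinct colors consists of this set of colors and the vector $a'(M)$. We only consider the $2^{O(q)}$ states with $\|a'(M)\|\leq\sigma$. Start by storing the empty matching. For $i=1,\ldots,h$, extend every stored matching with $i-1$ edges in all ways by an edge whose ends have two new colors. For every state so reached, store one extension $M$ that minimizes $\|a''(M)-\frac ihg\|_2$.

For the analysis, let $e_1,\ldots,e_h$ be a uniformly random ordering of $M_1$. By induction, some matching $P_i$ is stored for the state of $\{e_1,\ldots,e_i\}$, and $P_i\cup\{e_{i+1}\}$ is a candidate for $P_{i+1}$. Let
$$y_i=a''(P_i)-\frac ihg\qquad\mbox{and}\qquad z_i=\frac1{h-i}\sum_{j>i}a''(e_j)-\frac gh.$$
Then $\|y_{i+1}\|_2\leq\|y_i+a''(e_{i+1})-g/h\|_2$. Given $e_1,\ldots,e_i$, the vectors $y_i$ and $z_i$ are fixed, and $a''(e_{i+1})-g/h$ has mean $z_i$. Write $\nu(y)=(\mathbb{E}\|y\|_2^2)^{1/2}$. By (\ref{e1}),
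\begin{equation}\label{e2}
\nu(y_{i+1})^2\leq\nu(y_i+z_i)^2+\nu(a''(e_{i+1}))^2\leq\big(\nu(y_i)+\nu(z_i)\big)^2+\frac{\delta^2}h.
\end{equation}
The mean of $h-i$ samples drawn without replacement has at most $1/(h-i)$ times the variance of one sample. Hence $\nu(z_i)\leq\delta/\sqrt{h(h-i)}+\delta/h$, and so $\sum_{i<h}\nu(z_i)\leq3\delta$. From (\ref{e2}), induction gives $\nu(y_i)\leq\delta\sqrt{i/h}+\sum_{j<i}\nu(z_j)$. Thus $\nu(y_h)\leq4\delta$.

The matching $P_h$ does not depend on the ordering, so $\|a''(P_h)-a''(M_1)\|_2\leq5\delta$. Since $a'(P_h)=a'(M_1)$, (\ref{e1}) yields
\begin{equation}\label{e3}
\|a(P_h)-a(M_1)\|\leq7\sigma/r.
\end{equation}
Guess $P_h$ among the stored matchings.

\step{The light edges}

Let $M_2$ consist of the edges of $M^*\setminus M_1$ that share no vertex with $P_h$. At most $2\mu$ edges are omitted, so the choice of $\mu$ gives
\begin{equation}\label{e4}
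\|a(M^*)-a(M_1)-a(M_2)\|\leq\sigma/r.
\end{equation}
Restrict the multigraph to the edges that share no vertex with $P_h$ and have norm at most $\sigma/(4r^3q)$. These include $M_2$. Guess $g'\in\Lambda$ within Euclidean distance $\delta$ of $g^*=(1-1/r)a(M_2)$. Start with $M=\emptyset$. As long as possible, replace $M$ by a matching that differs from it in at most $4r$ edges and has a smaller value of $\|a(M)-g'\|_2^2$. This value is a multiple of $(rq)^{-2}$ and at most $\sigma^2$, so the number of steps is polynomial. For the final $M$, define $\lambda$ by $\|a(M)-g'\|_2=\lambda\delta$. Then $\|a(M)\|\leq(1+\lambda)\sigma$.

Along each path or cycle of $M\cup M_2$, divide the edges of $M_2$ into consecutive groups of $r$, with the last group possibly smaller. Choose $j\in[r]$ uniformly, and delete the $j$-th edge from every group that has one. The remainder $M_2'$ of $M_2$ satisfies $\mathbb{E}\,a(M_2')=g^*$. Every component of $M\triangle M_2'$ has fewer than $2r$ edges from $M_2'$, and hence at most $4r$ edges.

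Switching $M$ on such a component changes $a(M)$ by a vector $u$ with $\|u\|\leq\theta$, and local optimality gives $0\leq2\langle a(M)-g',u\rangle+\|u\|_2^2$. These vectors $u$ sum to $a(M_2')-a(M)$, and their $\ell_1$-norms sum to at most $(2+\lambda)\sigma$. Summing and taking expectations, we get
$$0\leq2\langle a(M)-g',g^*-a(M)\rangle+(2+\lambda)\theta\sigma\leq(-2\lambda^2+3\lambda+2)\delta^2.$$
Thus $\lambda\leq2$, and $\|a(M)-a(M_2)\|\leq4\sigma/r$. By (\ref{e3}) and (\ref{e4}), the matching $P_h\cup M$ has error at most $12\sigma/r\leq\epsilon\sigma$.
\end{proof}

We turn to the structure of the input graphs. Fix $k,d\in\mathbb{N}$, and let
$$\Delta=2^d+2k,\qquad t=3dk\Delta,\qquad b=\Delta^{2^d}.$$
Let $Z$ be a non-empty ordered set of vertices of a graph $G$ of order $n\geq2$. A {\it layout} of $(G,Z)$ is a rooted tree $T$ on $V(G)$ of depth at most $d$ of the following form: it starts with a path through $Z$ in the given order, and the roots of a depth-first search forest of $G-Z$ are the children of the last vertex of this path. Every edge of $G$ joins a vertex to an ancestor. Let $T_w$ be the set of vertices that have $w$ as an ancestor, and let $N(T_w)$ be the set of their neighbors in $G$ outside $T_w$. The set $N(T_w)$ consists of proper ancestors of $w$.

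A vertex $w\notin Z$ is {\it frequent} if at least $t$ children $w'$ of its parent satisfy $N(T_{w'})=N(T_w)$. Every vertex has fewer than $2^dt$ children that are not frequent. Let $A$ be the graph on $V(G)$ obtained by making $N(T_w)\setminus Z$ a clique for every frequent $w$. The components of $A$ are the {\it clusters}, and its vertices of degree at least $\Delta$ are the {\it centers}. Each vertex of $Z$ is a cluster by itself.

\begin{lemma}\label{lemcluster}
Every connected subgraph of $A$ without a center has order at most $b$. If $G-Z$ has no $S_k$ minor, then there is no center. If $G-Z$ has no $D_k$ minor, then every cluster contains at most one center.
\end{lemma}
\begin{proof}
The tree $T$ shows that $A$ has treedepth at most $d$. So $A$ has no path of order $2^d$, which gives the first statement.

Let $R\subseteq A$ be a tree of order less than $\Delta$. For every edge $xy$ of $R$, there are $t$ disjoint sets $T_w$ with $x,y\in N(T_w)$. Using the search forest, each of them provides an $x$-$y$-path in $G-Z$ with at least one and at most $2d$ internal vertices, all in $T_w$. Choose $k$ such paths for every edge of $R$, one at a time, each in a set $T_w$ that avoids $R$ and all earlier paths. This is possible because fewer than $\Delta+2dk\Delta\leq t$ vertices are used in total. Hence $G-Z$ has as a minor the graph obtained from $R$ by replacing each edge with a bundle of width $k$.

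If there is a center, take $R=K_{1,k}$ to obtain an $S_k$ minor. If a cluster contains two centers, let $R$ consist of a path between them and $k$ further neighbors of each. Such a tree exists and has order less than $\Delta$. Contracting all but one of the bundles along the path yields $D_k$.
\end{proof}

Given $s\in\mathbb{N}$, a {\it cell} consists of a connected graph of order at most $s$, its {\it body}, and possibly some edges from the body to further vertices, its {\it attachments}. Its {\it weight} is its number of edges, which must be positive. Two cells are of the same {\it kind} if some isomorphism between them maps body to body and fixes every attachment. A kind is {\it over} a set $Y$ if all its attachments lie in $Y$. The number of kinds over $Y$ is bounded in terms of $s$ and $|Y|$.

A {\it supply} at a vertex $v$, its {\it supplier}, is a set of cells in $G$ with disjoint bodies such that
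\begin{itemize}
\item every cell has its body in $T_w$ and its attachments in $N(T_w)$ for some frequent child $w$ of $v$, and
\item every such set $T_w$ contains at most $s$ body vertices in total.
\end{itemize}
The cells within one $T_w$ have total weight at most $s(s+d)$. Let
$$p=p(s)=ds(s+d).$$
If a supplied cell has an attachment outside $Z$, then $v\notin Z$, and so $v\in N(T_w)$. Therefore,
\begin{equation}\label{e5}
\mbox{all attachments outside $Z$ lie in the cluster of the supplier.}
\end{equation}

The next lemma shows that a common subgraph consists almost entirely of cells supplied by very few vertices.

\begin{lemma}\label{lemclean}
Fix $\epsilon\in(0,1)$. There are a finite set $\Sigma\subseteq\mathbb{N}$ and an integer $W_0$, depending only on $\epsilon$, $k$, and $d$, such that the following holds. Let $G_1$ and $G_2$ have the same vertex set and $W\geq W_0$ common edges, and let $T^i$ be a layout of $(G_i,Z)$ for $i\in[2]$. Then there are $s\in\Sigma$, sets $B_1,B_2\supseteq Z$, and a set ${\cal H}$ of cells such that
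\begin{enumerate}[(i)]
\item $p(s)(|B_1|+|B_2|)\leq\epsilon W$,
\item the total weight of ${\cal H}$ is between $(1-2\epsilon)W$ and $W$,
\item all attachments lie in $B_1\cap B_2$, and
\item for each $i\in[2]$, the set ${\cal H}$ splits into supplies of $G_i$ at distinct vertices of $B_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(s)=2^{d+1}t\,p(s)$ and $r=\lceil4d/\epsilon\rceil$. Let $s_0=1$ and $s_{j+1}=\lceil6d\,g(s_j)/\epsilon\rceil$. Take $\Sigma=\{s_0,\ldots,s_{r-1}\}$ and $W_0=s_r$.

Let $h_i(v)$ be the number of vertices in $T^i_v$ that are incident with a common edge. Then $\sum_vh_i(v)\leq2dW$. A common edge determines at most $4d$ values $h_i(v)$, where $i\in[2]$ and $v$ is an ancestor in $T^i$ of one of its ends. So, for some $j<r$, at most $\epsilon W$ common edges determine a value in $(s_j,s_{j+1}]$. Discard these edges. Let $s=s_j$ and
$$B_i=Z\cup\{v:h_i(v)>s_{j+1}\}.$$
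The set $B_i$ is closed under taking ancestors in $T^i$. Since $|Z|\leq d$ and $W\geq s_{j+1}$, we have $|B_i|\leq3dW/s_{j+1}$. Hence $g(s)(|B_1|+|B_2|)\leq\epsilon W$, which implies (i).

Call $T_w^i$ {\it low} if $w\notin B_i$, the parent of $w$ lies in $B_i$, and $h_i(w)\leq s$. By the choice of the discarded edges, every end of a remaining edge lies in $B_i$ or in a low set of $T^i$. A vertex of a low set is incident with at most $s+d$ common edges. Now discard also
\begin{itemize}
\item the edges with both ends in $B_1$ or both ends in $B_2$,
\item the edges with an end in $B_1\triangle B_2$, and
\item the edges with an end in a low set $T_w^i$ for which $w$ is not frequent in $T^i$.
\end{itemize}
These are at most $\big(d+(s+d)+2^dts(s+d)\big)(|B_1|+|B_2|)\leq g(s)(|B_1|+|B_2|)\leq\epsilon W$ further edges.

Let $H$ be the graph formed by the remaining common edges, and let $X=B_1\cap B_2$. No edge of $H$ lies within $X$. For each $i$, every component of $H-X$ avoids $B_i$, and hence lies in a single low set $T^i_w$. Here $w$ is frequent, and the neighbors of the component in $X$ belong to $N(T^i_w)$. Let ${\cal H}$ consist of these components together with their edges to $X$. In $G_i$, each of them is supplied by the parent of $w$.
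\end{proof}

Our algorithm treats the clusters separately and pays a penalty of $p$ per supplier or attachment vertex for ignoring their overlaps. We now define what it computes for one cluster. Fix $\epsilon$ and $s$. Regard $*$ and the elements of $[2b]$ as placeholders for vertices. Let $\kappa$ be the number of kinds over $Z\cup\{*\}\cup[2b]$, and let $K=\lceil2\kappa s(s+d)/\epsilon\rceil$. A {\it type} is one of the following:
\begin{itemize}
\item a single kind over $Z\cup\{*\}$, in which case we set $y=0$;
\item an integer $y\in[2b]$ together with a non-empty multiset of kinds over $Z\cup\{*\}\cup[y]$, each with an attachment in $[y]$, such that, for some $j\in\mathbb{N}_0$ with $2^j\leq n$, all multiplicities lie in $\{0,2^j,2\cdot2^j,\ldots,K\cdot2^j\}$.
\end{itemize}
There are $O(\log n)$ types. The weight of a type is the total weight of its kinds, counted with multiplicity. A type is {\it centered} if $*$ occurs as an attachment.

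Let $Q$ be a cluster, and let $C\subseteq Q\setminus Z$ with $|C|\leq1$. A {\it copy} of a type arises by substituting distinct vertices of $Q\setminus(Z\cup C)$, its {\it hubs}, for $1,\ldots,y$, and the vertex in $C$ for $*$. Centered types have copies only if $C\neq\emptyset$. A copy is thus a multiset of kinds, which we call its {\it demands}. A {\it plan} for $(Q,C)$ consists of
\begin{itemize}
\item supplies at distinct vertices of $Q$,
\item a multiset of copies with pairwise disjoint sets of hubs, and
\item an injective map that {\it serves} some of the demands by supplied cells of the same kind.
\end{itemize}
Its {\it cost} is
$$p\cdot\big(|C|+\mbox{number of supplies}+\mbox{number of hubs}\big)+\mbox{weight of the unserved demands}.$$
Its {\it profile} is the vector that lists the cost and, for every type, the total weight of its copies. A plan is {\it tidy} if all demands are served, all supplied cells are used, and every copy with hubs has a {\it top}. This is a hub that is an ancestor of all hubs of the copy and of the suppliers of all cells serving it.

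\begin{lemma}\label{lemplan}
Given $G$, a layout, and $(Q,C)$, one can compute in polynomial time a list of plans for $(Q,C)$ such that, for every tidy plan with profile $x$, some listed plan has a profile $x'$ with $\|x'-x\|\leq\epsilon\|x\|$.
\end{lemma}
\begin{proof}
The cells supplied by a vertex $v$ are of boundedly many kinds, and every child of $v$ offers polynomially many choices. Adding the children one at a time, as in the dynamic program for bounded components in \cite{rawe}, we compute one representative supply at $v$ for every achievable vector of multiplicities.

Let $v\in V(G)$, and let $Y\subseteq Q\setminus(Z\cup C)$, where $|Y|$ is at most $2b$ times the number of proper ancestors of $v$. There are polynomially many such pairs. A {\it $(v,Y)$-plan} is a plan whose suppliers lie in $T_v$, whose hubs lie in $T_v\setminus Y$, and in which every copy has a hub. Its {\it extended profile} is its profile without the cost term $p|C|$, together with one further coordinate for every kind over $Z\cup C\cup Y$. This coordinate is the total weight of the unused supplied cells of that kind. Extended profiles have dimension $O(\log n)$ and polynomially bounded entries.

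We compute a list of $(v,Y)$-plans for every pair, starting at the leaves. Given $(v,Y)$, choose in all possible ways either no copy and $Y_0=\emptyset$, or one copy whose set $Y_0$ of hubs satisfies $v\in Y_0\subseteq T_v\setminus Y$. Let $Y'=Y\cup Y_0$. Form a multigraph of disjoint classes of parallel edges. It has one class for every child $w$ of $v$, whose edges are the listed $(w,Y')$-plans. If $v\in Q$, it has one further class, whose edges are the representative supplies at $v$, regarded as plans without copies. Give every edge its extended profile with respect to $Y'$, and apply Lemma \ref{lemmatch} with an accuracy $\eta>0$ that satisfies $(1+\eta)^d\leq1+\epsilon$. For every matching obtained, unite the selected plans, add the chosen copy, serve as many of its demands as possible by unused cells, and list the result. As the depth is bounded, the total time is polynomial.

The extended profile of the result is a function $\Phi$ of the vector of the matching. The function $\Phi$ adds the weight of the new copy to the coordinate of its type, and adds $p|Y_0|$ to the cost. Furthermore, it deletes the coordinate $z$ of every kind with an attachment in $Y_0$, and adds $\max\{0,z_0-z\}$ to the cost, where $z_0$ is the demanded weight of this kind. Hence $\|\Phi(u)-\Phi(u')\|\leq\|u-u'\|$.

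Now consider a tidy plan. Let $Y(v)$ be the set of hubs of the copies whose top is a proper ancestor of $v$. The supplies in $T_v$ and the copies with top in $T_v$ form a $(v,Y(v))$-plan. Let $x_v$ be its extended profile. We claim that, if the subtree at $v$ has depth $j$, then the list for $(v,Y(v))$ approximates $x_v$ with error at most $((1+\eta)^j-1)\|x_v\|$.

To see this, choose the copy with top $v$, if there is one, so that $Y'=Y(w)$ for all children $w$. Let $u$ be the sum of their vectors $x_w$ and the vector of the supply at $v$, if there is one. By tidiness, the cells counted in $u$ that have an attachment in $Y_0$ are exactly those serving the chosen copy. Thus $\Phi(u)=x_v$ and $\|u\|\leq\|x_v\|$. By induction, some matching has a vector within $((1+\eta)^{j-1}-1)\|u\|$ of $u$. So Lemma \ref{lemmatch} returns one within $((1+\eta)^j-1)\|u\|$ of $u$, and applying $\Phi$ proves the claim.

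At the root, $Y$ is empty. In every listed plan, let each unused cell over $Z\cup C$ serve a new copy without hubs, and restore the cost term $p|C|$. This turns extended profiles into profiles and preserves their distances. It maps the vector $x_v$ of the root to $x$, and $\|x_v\|\leq\|x\|$.
\end{proof}

It remains to combine the clusters of the two graphs.

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\epsilon\leq1/4$, and it suffices to achieve the factor $1-14\epsilon$. Both classes exclude some complete graph. Up to symmetry, the assumption on the ranks gives a fixed $k$ such that
\begin{enumerate}[(A)]
\item $G_1$ has no $kS_k$ minor, or
\item neither $G_1$ nor $G_2$ has a $kD_k$ minor.
\end{enumerate}
Isolated vertices create none of these minors, so we may assume that both graphs have order $n\geq2$. The algorithm tries polynomially many guesses. Each guess yields only valid common subgraphs, and the largest is returned.

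\step{Reduction to bounded depth}

Robertson and Seymour \cite{rose} proved that, for every planar graph $F$, a graph without a $kF$ minor can be made $F$-minor-free by deleting a number of vertices bounded in terms of $F$ and $k$. Let $f:V(G_1)\to V(G_2)$ be an optimal bijection. Since $S_k$ and $D_k$ are planar, there is a non-empty set $Z$ of bounded size such that $G_1-Z$ has no $S_k$ minor in case (A), and neither $G_1-Z$ nor $G_2-f(Z)$ has a $D_k$ minor in case (B). Guess $Z$ and the restriction of $f$ to $Z$. For the analysis, rename the vertices so that $f$ is the identity. The algorithm uses this identification only on $Z$.

Apply Lemma \ref{lemshift} to both graphs $G_i-Z$, guess one subgraph from each list, and delete from $G_i$ the edges of $G_i-Z$ that are missing from it. For some guess, the number $W$ of remaining common edges is at least $1-2\epsilon$ times the original optimum. The graphs $G_i-Z$ now have no long paths, so depth-first search gives layouts $T^i$ for some bounded $d$. Let $A_1$ and $A_2$ be the graphs that define their clusters.

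If $W<W_0$, then the original optimum is less than $2W_0$. We cover this case by trying all pairs of subgraphs with at most $2W_0$ edges. Otherwise, take $s$, $B_1$, $B_2$, and ${\cal H}$ from Lemma \ref{lemclean}. Of these, the algorithm guesses only $s$.

\step{The matching instance}

Compute the lists of Lemma \ref{lemplan} for all pairs $(Q,C)$ in both graphs. Form a multigraph whose vertices are the clusters of $G_1$, the clusters of $G_2$, and one dummy vertex for each cluster. It has the following edges.
\begin{itemize}
\item Every listed plan for $(Q,\emptyset)$ gives an edge between $Q$ and its dummy vertex.
\item Every pair of listed plans, one for $(Q_1,\{c_1\})$ in $G_1$ and one for $(Q_2,\{c_2\})$ in $G_2$, gives an edge between $Q_1$ and $Q_2$.
\end{itemize}
For an edge $e$, let $x^1$ and $x^2$ be the profiles of its plans in $G_1$ and $G_2$, where a missing plan has profile $0$. Let
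$$a(e)=(u^1,u^2,g,c),$$
where $u^i$ is the restriction of $x^i$ to the types that are not centered, $g$ is the sum of $\min\{x^1_\tau,x^2_\tau\}$ over the centered types $\tau$, and $c$ is the sum of the costs. Define
$${\rm val}(u^1,u^2,g,c)=\sum_\tau\min\{u^1_\tau,u^2_\tau\}+g-c.$$
Neither the map $(x^1,x^2)\mapsto a(e)$ nor the map ${\rm val}$ increases $\ell_1$-distances. The dimension is $O(\log n)$, so Lemma \ref{lemmatch} runs in polynomial time. From its list, we select a matching $M$ that maximizes ${\rm val}(a(M))$.

\step{Every matching gives a common subgraph}

We construct a common subgraph with at least ${\rm val}(a(M))$ edges. The matching selects at most one plan per cluster. For every type that is not centered, pair up as many copies in $G_1$ with copies in $G_2$ as possible. Do the same for the centered types, separately for each edge of $M$ between two clusters.

Build a graph $H$ from $Z$ and one vertex for each such edge, which represents $c_1$ and $c_2$. For every pair of copies, add new hubs and, for each demand, a cell with a new body and the prescribed attachments. If $c$ is the total cost of the selected plans, then $m(H)={\rm val}(a(M))+c$.

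Call a vertex of $G_i$ {\it active} if it is a supplier, a hub, or the vertex in $C$ of a selected plan. A cell supplied by $v$ with body in $T^i_w$, where $w$ is a child of $v$, is {\it blocked} if $T^i_w$ contains an active vertex. An active vertex lies in at most $d$ sets $T^i_w$, and every vertex has at most one supply. So each active vertex blocks cells of total weight at most $ds(s+d)=p$. Delete from $H$ the body of every cell whose demand, in $G_1$ or in $G_2$, is unserved or served by a blocked cell. By the definition of the cost, at most $c$ edges are deleted.

The rest of $H$ embeds into both graphs. Indeed, the hubs, the vertices in the sets $C$, and the vertices of $Z$ are distinct in $G_i$, and none of them lies in an unblocked body. Bodies from the same supply are disjoint. If bodies in $T^i_w$ and $T^i_{w'}$ from different supplies meet, then one of $w$ and $w'$, say $w$, is a proper ancestor of the other. Then $T^i_w$ contains the parent of $w'$, which is active, and so the first cell is blocked.

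\step{Splitting the optimum into tidy plans}

Let $J$ be the graph on $(B_1\cap B_2)\setminus Z$ in which two vertices are adjacent if they are attachments of one cell of ${\cal H}$. By Lemma \ref{lemclean}(iv), $J$ is a subgraph of both $A_1$ and $A_2$.

Let $J_0$ be a component of $J$ of order more than $2b$. By Lemma \ref{lemcluster}, we are in case (B), and $J_0$ contains exactly one center $c_i$ of $A_i$ for each $i\in[2]$. Suppose that $c_1\neq c_2$. The component $R$ of $J_0-c_1$ containing $c_2$ has order at most $b$. The graph $J_0-V(R)$ is connected and avoids $c_2$, so it also has order at most $b$, a contradiction. Hence $c_1=c_2$. Let $C^*$ be the set of these common centers over all such $J_0$. Then all components of $J-C^*$ have order at most $2b$, and every cluster of either graph contains at most one vertex of $C^*$.

Partition ${\cal H}$ into {\it pieces} as follows. For every component $R$ of $J-C^*$, the cells with an attachment in $R$ form a piece with hub set $V(R)$, provided that there are any. Every other cell is a piece without hubs. A piece has at most one attachment in $C^*$, and we let this vertex play the role of $*$.

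Consider a piece with hubs, and let $\mu$ be the largest multiplicity of a kind in it. Choose $j\in\mathbb{N}_0$ minimal with $\mu\leq2^jK$, and discard cells so as to round all multiplicities down to multiples of $2^j$. Nothing is lost if $j=0$. Otherwise $2^j<2\mu/K\leq n$, and the loss is at most $\kappa2^js(s+d)\leq\epsilon\mu$, which is at most an $\epsilon$-fraction of the weight of the piece. After numbering its hubs, every piece has a type, which we use in both graphs. The total weight $W'$ of the pieces satisfies $(1-3\epsilon)W\leq W'\leq W$.

By (\ref{e5}) and $J\subseteq A_i$, the hubs and suppliers of a piece, and its attachment in $C^*$, all lie in one cluster $Q$ of $G_i$. The pieces belonging to $Q$ form a plan for $(Q,Q\cap C^*)$ in which every cell serves its own demand and empty supplies are omitted. This plan is tidy. Indeed, the hubs of a piece are connected by edges of $J$, each of which joins a vertex to an ancestor in $T^i$. So one hub is an ancestor of all others. It is also an ancestor of every supplier of the piece, because every cell of the piece is attached to a hub.

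\step{The value of the selected matching}

All suppliers, hubs, and vertices of $C^*$ in these plans for $G_i$ lie in $B_i$. By Lemma \ref{lemclean}(i), the total cost of the plans is therefore at most $2p(|B_1|+|B_2|)\leq2\epsilon W$. The norms of their profiles sum to at most $2W+2\epsilon W\leq3W$.

For every vertex of $C^*$, match the two clusters containing it, and match all other clusters to their dummy vertices. Let $a^*$ be the vector that this matching would have with the tidy plans. Every piece occurs in both graphs, so
$${\rm val}(a^*)\geq W'-2\epsilon W\geq(1-5\epsilon)W\qquad\mbox{and}\qquad\|a^*\|\leq3W.$$
Replacing every tidy plan by its approximation from Lemma \ref{lemplan} gives a matching $M^*$ of our multigraph with $\|a(M^*)-a^*\|\leq3\epsilon W$. In particular, $\|a(M^*)\|\leq4W$, and so the list of Lemma \ref{lemmatch} contains a matching whose vector is within $7\epsilon W$ of $a^*$. Hence
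$${\rm val}(a(M))\geq(1-12\epsilon)W,$$
which is at least $1-14\epsilon$ times the original optimum.
\end{proof}

\end{document}
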